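\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\def\C{\mathbb{C}}
\def\bD{\mathbb{D}}
\def\bH{\mathbb{H}}
\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cU{\mathcal{U}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\fm{\mathfrak{m}}
\def\uO{\underline{\Omega}}
\def\uh{\underline{h}}
\def\hX{\widehat{X}}
\def\hY{\widehat{Y}}
\def\Supp{\operatorname{Supp}}
\def\Spec{\operatorname{Spec}}
\def\Sym{\operatorname{Sym}}
\def\Ext{\operatorname{Ext}}
\def\Gr{\operatorname{Gr}}
\def\codim{\operatorname{codim}}

\title{The range of local freeness for families with higher Du Bois fibers}
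\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon\cY\to S$ be a flat proper family with an $n$-dimensional $k$-Du Bois fiber whose singular locus has dimension $d$. By theorems of Friedman--Laza and Ning, the sheaves $R^qf_*\Omega^p_{\cY/S}$ are locally free and compatible with base change near this fiber for $p\le k$. We prove that the same is true for $q>n-k$, for $p+q>n+d+1$, and, if the fiber is a local complete intersection, for $p+q<n-d$. For local complete intersections this list is complete: for every possible $(n,k,d)$ we construct one smoothing for which the conclusion fails at all of the remaining pairs $(p,q)$. We also show that the higher Du Bois hypothesis is only needed up to a codimension which depends on $(p,q)$.
\end{abstract}

\maketitle

\section{Introduction}

For a smooth proper morphism $f\colon\cY\to S$ over $\C$, Deligne \cite{De68} proved that every sheaf $R^qf_*\Omega^p_{\cY/S}$ is locally free and commutes with base change. When a fiber becomes singular, only part of this statement survives, and one would like to know exactly which part. Given a flat proper morphism $f$ and a point $s\in S$, we say that \textsl{$B(p,q)$ holds at $s$} if, over some neighborhood of $s$, the sheaf $R^qf_*\Omega^p_{\cY/S}$ is locally free and its formation commutes with arbitrary base change. The base is allowed to be nonreduced.

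The relevant singularities are defined by comparing the K\"ahler differentials of a variety $Y$ with the graded pieces $\uO^a_Y$ of its Du Bois complex. As in \cite{FL}, we call $Y$ \textsl{$k$-Du Bois} if $\phi^a\colon\Omega^a_Y\to\uO^a_Y$ is a quasi-isomorphism for all $a\le k$. (Beyond the case of local complete intersections, or lci, this is often called \textsl{strict} $k$-Du Bois.) The following theorem is due to Du Bois and Jarraud for $k=0$ \cite{DB,DBJ}, to Friedman and Laza for lci fibers, and to Ning in general.

\begin{theorem}[{\cite[Thm.\ 1.2]{FL}, \cite[\S8]{Ning}}]\label{known}
Let $f\colon\cY\to S$ be flat and proper. If the fiber $Y_s$ is $k$-Du Bois, then $B(p,q)$ holds at $s$ for $p\le k$ and all $q$.
\end{theorem}

Our main result is that the same hypothesis controls a larger part of the Hodge diamond. It includes pairs $(p,q)$ for which $\Omega^p_{\cY/S}$ need not be flat over $S$. Throughout, $n=\dim Y_s$ and $0\le p,q\le n$.

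\begin{theorem}\label{main}
Let $f\colon\cY\to S$ be flat and proper. Suppose that $Y_s$ is a $k$-Du Bois variety whose singular locus has dimension $d$. Then $B(p,q)$ holds at $s$ in each of the following cases:
\begin{enumerate}
\item[\rm(a)] $p\le k$;
\item[\rm(b)] $q>n-k$;
\item[\rm(c)] $p+q>n+d+1$;
\item[\rm(d)] $p+q<n-d$, provided that $Y_s$ is lci.
\end{enumerate}
\end{theorem}

For a $k$-Du Bois lci variety, $d\le n-2k-1$ by a theorem of Musta\c{t}\u{a} and Popa \cite{MP}. In each case allowed by this bound, no further pair can be added to the list:

\begin{theorem}\label{sharp}
Let $k\ge0$ and $0\le d\le n-2k-1$. There is a flat projective family $\cY\to\mathbb{A}^1$ of $n$-dimensional varieties, smooth over $\mathbb{A}^1-\{0\}$, such that $Y_0$ is lci and $k$-Du Bois with singular locus of dimension $d$, and such that, for $t\neq0$,
$$h^q(Y_0;\Omega^p_{Y_0})>h^q(Y_t;\Omega^p_{Y_t})$$
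whenever $p>k$, $q\le n-k$ and $n-d\le p+q\le n+d+1$.
\end{theorem}

Taking $d=n-2k-1$, we find the exact range of the theorem of Friedman and Laza.

\begin{corollary}
Let $n\ge 2k+1$. Then $B(p,q)$ holds at every $n$-dimensional $k$-Du Bois lci fiber of every flat proper family if and only if
$$p\le k,\quad\text{or}\quad q>n-k,\quad\text{or}\quad p+q\le 2k,\quad\text{or}\quad p+q>2n-2k.$$
\end{corollary}

For instance, if $n=2k+1$, Theorem~\ref{known} accounts for half of the $(n+1)^2$ pairs $(p,q)$, whereas Theorem~\ref{main} accounts for all but $n+1$ of them.

We deduce Theorem~\ref{main} from a statement in which the fiber need not be Du Bois at all. Let $\Sigma_j\subseteq Y_s$ be the closed set of points where $Y_s$ is not $j$-Du Bois, and set $\dim\emptyset=-\infty$.

\begin{theorem}\label{refined}
Let $f\colon\cY\to S$ be flat and proper, and suppose that $Y_s$ is a variety of dimension $n$. Assume one of the following:
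\begin{enumerate}
\item[\rm(i)] $p+q<n-\dim\Sigma_p$, and $Y_s$ is lci at the points of $\Sigma_p$;
\item[\rm(ii)] $p+q>n+1+\dim\Sigma_{n+1-q}$.
\end{enumerate}
Then $B(p,q)$ holds at $s$. Moreover, $h^q(Y_s;\Omega^p_{Y_s})$ equals the Hodge--Du Bois number $\uh^{p,q}(Y_s)=\dim\Gr^p_FH^{p+q}(Y_s;\C)$.
\end{theorem}

Cases (a) and (b) of Theorem~\ref{main} are those where $\Sigma_p$, respectively $\Sigma_{n+1-q}$, is empty. Cases (c) and (d) follow from $\dim\Sigma_j\le d$. We also obtain an extension of \cite[Cor.\ 1.4]{FL}:

\begin{corollary}
In the situation of Theorem~\ref{refined}, suppose that $S$ is irreducible. Then $\uh^{p,q}(Y_s)=h^{p,q}(Y_t)$ for every smooth fiber $Y_t$. \qed
\end{corollary}

For the $k$-rational singularities of \cite{FL}, the row $q=n-k$ can be added when the base is reduced. We do not know whether this remains true over a nonreduced base.

\begin{proposition}\label{rational}
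Let $f\colon\cY\to S$ be flat and projective, with $S$ reduced. If the fibers are $k$-rational lci varieties of dimension $n$, then $B(p,n-k)$ holds at every point of $S$, for all $p$.
\end{proposition}

\begin{remark}
(1) Following Shen, Venkatesh and Vo \cite{SVV}, call $Y$ \textsl{pre-$k$-Du Bois} if $\cH^i\uO^a_Y=0$ for $i>0$ and $a\le k$. Case (b) of Theorem~\ref{main} only requires that $Y_s$ be pre-$k$-Du Bois with $d\le n-k-2$ (Theorem~\ref{upper}). Thus it also applies to the notion of $k$-Du Bois singularities proposed in \cite{SVV}. On the other hand, the lci assumption cannot be dropped from (d) (Example~\ref{nonlci}).

\smallskip\noindent
(2) As in \cite{De68,DBJ,FL}, the starting point is that classes coming from the constant sheaf lift to every infinitesimal deformation. For (b) and (c), we apply this to the smooth locus of $Y_s$ and then dualize. The partial degeneration on the smooth locus which is needed for (c) alone goes back to Ohsawa \cite{Oh} (see also \cite{Ar}), and Namikawa \cite{Na} used it in this way to deform symplectic varieties. For (b), we need degeneration in a different range (Proposition~\ref{degen}), together with a bound on the singular locus of an arbitrary $k$-Du Bois variety (Proposition~\ref{codim}).
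\end{remark}

The paper is organized as follows. Section~\ref{s2} reduces $B(p,q)$ to a surjectivity statement on the fiber. Section~\ref{s3} contains the local results on Du Bois complexes. Theorem~\ref{refined} and Proposition~\ref{rational} are proved in Section~\ref{s4}, and the examples are constructed in Section~\ref{s5}.

\subsection*{Notations and Conventions}
Schemes are separated and of finite type over $\C$, and $s,t$ denote closed points. A \textsl{variety} is reduced and of pure dimension $n$, but may be reducible. We write $X$ for a variety in local statements and $Y$ for a proper one. The singular locus is $\Sigma$, its dimension is $d$, and its complement is $U$. We let $\pi\colon\hX\to X$ be a resolution which is an isomorphism over $U$ and such that $E=\pi^{-1}(\Sigma)_{\rm red}$ is a simple normal crossings divisor. We put $\Omega^{\le a}=\Omega^\bullet/\sigma^{\ge a+1}\Omega^\bullet$ and $\uO^{\le a}=\uO^\bullet/F^{a+1}\uO^\bullet$. Finally, $\bD=R\mathcal{H}om(-,\omega_X^\bullet)[-n]$, and $(-)^\vee$ is the dual of a complex vector space.

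\section{K\"ahler differentials and base change}\label{s2}

Since we treat one pair $(p,q)$ at a time, we need criteria for $B(p,q)$ which involve only the neighboring degrees.

\subsection{Reduction to Artin rings}
Let $f\colon\cY\to S$ be flat and proper, let $Y=Y_s$ be a variety, and let $\fm$ be the ideal of $s$. For the next lemma, compare \cite[\S8]{Ning}.

\begin{lemma}\label{flat}
If $\Omega^a_Y$ is torsion free, then $\Omega^a_{\cY/S}$ is flat over a neighborhood of $s$.
\end{lemma}

\begin{proof}
Put $\cF=\Omega^a_{\cY/S}$. The surjection $(\fm^i/\fm^{i+1})\otimes_\C\Omega^a_Y\to\fm^i\cF/\fm^{i+1}\cF$ is injective on $U$, where $f$ is smooth. Its source is torsion free, so it is injective everywhere. By the local criterion, $\cF$ is flat over $S$ at the points of $Y$. We conclude because flatness is open and $f$ is proper.
\end{proof}

\begin{lemma}\label{artin}
Assume that $\Omega^p_Y$ is torsion free or that $q\ge d$. Then $B(p,q)$ holds at $s$ under either of the following conditions:
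\begin{enumerate}
\item[\rm(i)] For every $A=\cO_{S,s}/\fm^N$, the functor $M\mapsto H^q(\cY_A;\Omega^p_{\cY_A/A}\otimes_AM)$ is exact on finite $A$-modules.
\item[\rm(ii)] $S$ is reduced and $h^q(Y_t;\Omega^p_{Y_t})$ is constant near $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $S=\Spec R$. Put $\cF=\Omega^p_{\cY/S}$, and represent $R\Gamma(\cY;\cF)$ by a bounded above complex $P^\bullet$ of finite free $R$-modules. Then $P^\bullet\otimes M\cong R\Gamma(\cY;\cF\otimes^{\mathbb L}_RM)$ for every $R$-module $M$. We claim that, after shrinking $S$,
\begin{equation}\label{P}
H^q(P^\bullet\otimes M)\cong H^q(\cY;\cF\otimes_RM)\qquad\text{for all }M.
\end{equation}
If $\Omega^p_Y$ is torsion free, this follows from Lemma~\ref{flat}. If $q\ge d$, shrink $S$ so that the critical locus of $f$ has fibers of dimension at most $d$. For $i>0$ the sheaves $\mathit{Tor}^R_i(\cF,M)$ are supported on this locus, so they have no cohomology in degrees $>d$. Hence $\tau_{\le-1}(\cF\otimes_R^{\mathbb L}M)$ has no hypercohomology in degrees $\ge d$, which gives \eqref{P}.

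After shrinking again and removing contractible summands, we can assume that the two differentials $P^{q-1}\to P^q\to P^{q+1}$ vanish at $s$. In case (i), exactness shows that $H^q(P^\bullet\otimes A)$ has length $\ell(A)\operatorname{rank}P^q$. So both differentials vanish modulo $\fm^N$ for all $N$, and therefore near $s$. In case (ii), they vanish at all closed points near $s$, and again vanish near $s$. Now \eqref{P} reads $H^q(\cY;\cF\otimes_RM)\cong P^q\otimes M$. Letting $M$ run over $R$-algebras gives $B(p,q)$.
\end{proof}

\subsection{A lifting criterion}
Let $(A,\fm)$ be an Artin local $\C$-algebra with residue field $\C$. For a complex $K$ of flat $A$-modules, put $K_0=K\otimes_A\C$. We say that $K$ \textsl{lifts in degree $i$} if $H^i(K)\to H^i(K_0)$ is surjective. The cohomology of $K$ is not assumed to be finitely generated.

\begin{lemma}\label{lift}
Suppose that $K$ lifts in degree $i$.
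\begin{enumerate}
\item[\rm(i)] On finite $A$-modules, $H^i(K\otimes-)$ preserves surjections and $H^{i+1}(K\otimes-)$ preserves injections.
\item[\rm(ii)] Let $0\to G\to K\to K'\to0$ be an exact sequence of complexes of flat $A$-modules. If $H^i(K_0)\to H^i(K'_0)$ is surjective, then $G$ lifts in degree $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Induction on the length of $M$, using a sequence $0\to M'\to M\to\C\to0$, shows that $H^i(K)\otimes M\to H^i(K\otimes M)$ is surjective. This gives the first claim of (i), and the long exact sequence gives the second.

For (ii), we first show by the same induction that $H^i(K\otimes M)\to H^i(K'\otimes M)$ is surjective. Given a class in the target, its image in $H^i(K_0')$ lifts to $H^i(K_0)$, and then by (i) to $H^i(K\otimes M)$. After subtracting the image of this lift, the class comes from $H^i(K'\otimes M')$, and the induction applies.

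Taking $M=\fm$, we see that $H^{i+1}(G\otimes\fm)\to H^{i+1}(K\otimes\fm)$ is injective. By (i), so is $H^{i+1}(K\otimes\fm)\to H^{i+1}(K)$. Hence $H^{i+1}(G\otimes\fm)\to H^{i+1}(G)$ is injective, which means that $G$ lifts in degree $i$.
\end{proof}

Let $\cX$ be a flat $A$-scheme whose closed fiber $X$ is either proper or smooth. The algebraic and analytic hypercohomology of $\Omega^\bullet_{\cX/A}$ agree. In the proper case this is GAGA. In the smooth case it follows from Grothendieck's comparison theorem, after filtering by the powers of $\fm$. So the inclusion of the constant sheaf induces a map $H^i(X;\C)\to\bH^i(\cX;\Omega^\bullet_{\cX/A})$, and by composition maps
$$\rho^i_a\colon H^i(X;\C)\longrightarrow\bH^i(X;\Omega_X^{\le a})$$
which depend only on $X$.

\begin{proposition}\label{criterion}
Suppose that $\Omega^a_{\cX/A}$ is flat over $A$ for $a\le p$, and that $\rho^i_a$ is surjective for $a\in\{p-1,p\}$ and $i\in\{p+q-1,p+q\}$. Then $M\mapsto H^q(\cX;\Omega^p_{\cX/A}\otimes_AM)$ is exact on finite $A$-modules.
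\end{proposition}

\begin{proof}
Let $G,K,K'$ be the \v{C}ech complexes of $\Omega^p_{\cX/A}[-p]$, $\Omega^{\le p}_{\cX/A}$, $\Omega^{\le p-1}_{\cX/A}$ for a finite affine cover. Let $i$ be $p+q-1$ or $p+q$. Since $\rho^i_p$ factors through $H^i(K)$, the complex $K$ lifts in degree $i$. Since $\rho^i_{p-1}$ factors through $H^i(K_0)$, the map $H^i(K_0)\to H^i(K'_0)$ is surjective. By Lemma~\ref{lift}(ii), $G$ lifts in both degrees. By Lemma~\ref{lift}(i), the functor $H^{p+q}(G\otimes-)$ is exact.
\end{proof}

\section{Local results on $k$-Du Bois singularities}\label{s3}

\subsection{The Du Bois complex}
We use the following standard facts, for which see \cite{DB}, \cite[Ch.\ V]{GNPP} and \cite[\S7.3]{PS}. Items (D1) and (D2) hold for any reduced scheme.
\begin{enumerate}
\item[(D1)] $\cH^i\uO^a_X=0$ if $i<0$ or $a+i>\dim X$. In the analytic topology, $\uO^\bullet_X$ is a resolution of $\C_X$. Hence there is a spectral sequence with $E_1^{a,i}=(\cH^i\uO^a_X)^{\rm an}$ whose abutment vanishes in positive degrees.
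\item[(D2)] If $X$ is affine and $H$ is a general hyperplane section, there is a distinguished triangle
$$\uO^{a-1}_H\to\uO^a_X\otimes^{\mathbb L}\cO_H\to\uO^a_H\xrightarrow{+1},$$
compatible with the exact sequence $\Omega^{a-1}_H\to\Omega^a_X|_H\to\Omega^a_H\to0$ \cite[V(2.2.1)]{GNPP}. The cohomology sheaves of the middle term are $(\cH^i\uO^a_X)|_H$.
\item[(D3)] With $\uO^a_{X,\Sigma}=R\pi_*\Omega^a_{\hX}(\log E)(-E)$, there is a triangle $\uO^a_{X,\Sigma}\to\uO^a_X\to\uO^a_\Sigma\xrightarrow{+1}$. One has $\cH^i\uO^a_{X,\Sigma}=0$ for $a+i>n$ (Steenbrink vanishing), and $\bD(\uO^{n-a}_{X,\Sigma})\cong R\pi_*\Omega^a_{\hX}(\log E)$.
\item[(D4)] $\uO^n_X=\pi_*\omega_{\hX}$, and every $\cH^0\uO^a_X$ is torsion free \cite{HJ}.
\item[(D5)] If $Y$ is proper, $H^i(Y;\C)\to\bH^i(Y;\uO_Y^{\le a})$ is surjective for all $i$ and $a$.
\end{enumerate}

The next lemma is known; see \cite[Thm.\ A]{SVV} and \cite[\S5]{FL}.

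\begin{lemma}\label{bertini}
If an affine reduced scheme $X$ is pre-$k$-Du Bois, or $k$-Du Bois, then so is a general hyperplane section $H$.
\end{lemma}

\begin{proof}
For $i>0$, the exact sequence $(\cH^i\uO^a_X)|_H\to\cH^i\uO^a_H\to\cH^{i+1}\uO^{a-1}_H$ gives the first case by induction on $a$. For $a\le k$ the triangle in (D2) is then a short exact sequence of sheaves. Comparing it with the sequence of K\"ahler differentials gives the second case, again by induction on $a$.
\end{proof}

\begin{lemma}\label{depth}
Let $Z$ be a closed subset of the variety $X$, and let $G\in D^b_{\rm coh}(X)$. Suppose that $\dim(Z\cap\Supp\cH^iG)\le n-i-m$ for all $i$. Then $R\underline{\Gamma}_Z\bD(G)$ has no cohomology sheaves in degrees $<m$.
\end{lemma}

\begin{proof}
By truncation we reduce to $G=\cF[-i]$ for a coherent sheaf $\cF$. Represent $\omega_X^\bullet$ by the residual complex $\mathcal K^\bullet$, where $\mathcal K^{-j}$ is the sum of the injective hulls of the residue fields of the points with $j$-dimensional closure. Then $\mathcal{H}om(\cF,\mathcal K^\bullet)$ is a complex of flasque sheaves. Only points of $Z\cap\Supp\cF$ contribute to its sections with support in $Z$, so these lie in degrees $\ge-\dim(Z\cap\Supp\cF)$. Shifting by $[i-n]$ gives the result.
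\end{proof}

\subsection{Local complete intersections}
Let $X$ be an lci variety. We need two theorems of Musta\c{t}\u{a} and Popa.
\begin{enumerate}
\item[(L1)] If $X$ is $k$-Du Bois, then $\codim\Sigma\ge2k+1$ \cite[Thm.\ F, Cor.\ 3.40]{MP}.
\item[(L2)] $\cH^i\bD(\uO^a_X)=0$ for $i>a$, that is, $\operatorname{depth}\uO^a_X\ge n-a$. This is a case of the formula for the local cohomological dimension in \cite[Thm.\ E]{MP}, in the form recalled in \cite{PP}.
\end{enumerate}
If $X$ is embedded in a smooth variety $P$ with ideal $I$, there is also the Koszul complex
\begin{equation}\label{koszul}
0\to\Sym^a(I/I^2)\to\Sym^{a-1}(I/I^2)\otimes\Omega^1_P|_X\to\cdots\to\Omega^a_P|_X\to\Omega^a_X\to0.
\end{equation}
It is exact on the right and exact on $U$. As $X$ is Cohen--Macaulay, the acyclicity lemma of Peskine and Szpiro shows that it is exact when $a\le\codim\Sigma$.

Let $\cG^a$ denote the cone of $\phi^a$.

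\begin{proposition}\label{cone}
Let $X$ be a variety which is lci at the points of $\Sigma_p$. Suppose that $p\le m<n-\dim\Sigma_p$. Then, for $a\le p$, the sheaf $\Omega^a_X$ is torsion free and $\cH^j\cG^a=0$ for $a+j<m$.
\end{proposition}

\begin{proof}
Outside $\Sigma_p$ we have $\cG^a=0$, and (D4) applies. So we may assume that $X$ is lci. By (L1) for $X-\Sigma_p$,
$$\codim\Sigma\ge\min(2p+1,m+1)\ge p+1.$$
Hence \eqref{koszul} is exact for $a\le p$. Since $X$ is Gorenstein, it follows that $\cH^i\bD(\Omega^a_X)=0$ for $i>a$. Lemma~\ref{depth}, applied to $\bD(\Omega^a_X)$ and $Z=\Sigma$, shows that $\Omega^a_X$ has no sections supported on $\Sigma$. Thus it is torsion free.

Together with (L2), the same vanishing gives $\cH^i\bD(\cG^a)=0$ for $i>a+1$. The remaining cohomology sheaves are supported on $\Sigma_p$, and for $i\le a+1$ we have
$$\dim\Sigma_p\le n-m-1\le n-i-(m-a).$$
Now apply Lemma~\ref{depth} to $\bD(\cG^a)$ with $Z=X$.
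\end{proof}

\subsection{The singular locus of a $k$-Du Bois variety}
Without the lci assumption, the following bound will take the place of (L1). The last step of the proof uses the Koszul complex familiar from Skoda's theorem \cite[\S9.6]{Laz}.

\begin{proposition}\label{codim}
If $X$ is a $k$-Du Bois variety and $k\ge1$, then $\codim\Sigma\ge k+2$.
\end{proposition}

\begin{proof}
Suppose not. A general hyperplane section $H$ has singular locus $\Sigma\cap H$. By Lemma~\ref{bertini}, we may therefore assume that $\Sigma=\{x\}$ and $1\le n\le k+1$. Let $\fm$ be the maximal ideal of $R=\cO_{X,x}$. Choose $\pi$ so that $\fm\cO_{\hX}=\cO_{\hX}(-D)$ for a divisor $D$, whose support is then $E$.

We first show that $R$ is normal. As $X$ is Du Bois, (D3) gives $\fm=(\pi_*\cO_{\hX}(-E))_x$. In other words, $\fm$ consists of all functions on the normalization which vanish at the points over $x$. Suppose that there are two such points. In the analytic local ring we can then find $u,v$, linearly independent in $\fm/\fm^2$, with $u$ supported on one branch and $v$ on another. The form $u\,dv$ vanishes away from $x$. It is nonzero, because its derivative $du\wedge dv$ is nonzero in $\Omega^2_X\otimes\C(x)=\bigwedge^2(\fm/\fm^2)$. This contradicts (D4), since $k\ge1$. So there is a single point over $x$, and the normalization of $R$ is $\C+\fm=R$. In particular, $n\ge2$ and $E$ is connected.

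Next, $\uO^a_X=\Omega^a_X$ for $a\le n-1$, and $\uO^n_X=\pi_*\omega_{\hX}$. By (D1), the exterior derivative $\Omega^{n-1}_X\to\pi_*\omega_{\hX}$ is surjective in the analytic topology. Hence $\phi^n\colon\Omega^n_X\to\pi_*\omega_{\hX}$ is surjective. The differential of an element of $\fm$ is a section of $\Omega^1_{\hX}(\log E)(-D)$, so the image of $\phi^n$ lies in $\pi_*\omega_{\hX}(E-nD)$. Writing $M=(\pi_*\omega_{\hX})_x$, we obtain
\begin{equation}\label{M}
(\pi_*\omega_{\hX}(E-jD))_x=M\qquad(1\le j\le n).
\end{equation}

Since $\dim E=n-1$, we can choose $x_1,\dots,x_n\in\fm$ which generate $\cO_{\hX}(-D)$ near $E$. They define an exact Koszul complex
$$0\to\omega_{\hX}(E)\to\omega_{\hX}(E-D)^{\oplus n}\to\cdots\to\omega_{\hX}(E-(n-1)D)^{\oplus n}\to\omega_{\hX}(E-nD)\to0.$$
For $j\ge1$ and small $\varepsilon>0$ we have $E-jD=\lceil-(j-\varepsilon)D\rceil$, and $-D$ is $\pi$-nef. By relative Kawamata--Viehweg vanishing, all terms except the first are $\pi_*$-acyclic. Using \eqref{M}, and then Grauert--Riemenschneider vanishing, we find
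$$M/(x_1,\dots,x_n)M\cong(R^{n-1}\pi_*\omega_{\hX}(E))_x\cong H^{n-1}(E;\omega_E)\cong H^0(E;\cO_E)^\vee=\C.$$
So $M$ is cyclic. Being torsion free, it is isomorphic to $R$. But then $(x_1,\dots,x_n)=\fm$ and $R$ is regular, a contradiction.
\end{proof}

\subsection{Supports of the higher cohomology sheaves}
The following bound is due to Burke, Popa and Shen \cite[Lem.\ 2.15]{BPS}, building on \cite{PSV}. We include the argument, since we need it for arbitrary reduced schemes and for $k=-1$, where the pre-$k$-Du Bois condition is vacuous.

\begin{lemma}\label{support}
Let $k\ge-1$, and let $X$ be a reduced pre-$k$-Du Bois scheme of dimension at most $n$. Then $\dim\Supp\cH^i\uO^a_X\le n-i-k-2$ for all $a$ and all $i\ge1$.
\end{lemma}

\begin{proof}
If $i\ge n-k-1$, we must show that $\cH^i\uO^a_X=0$. By the hypothesis and (D1), only the case $(a,i)=(k+1,n-k-1)$ needs attention. In the spectral sequence of (D1), the differentials leaving this term land in total degree $n+1$, where $E_1=0$. Those arriving come from terms $E^{a',i'}$ with $a'\le k$ and $i'\ge i\ge1$, which also vanish. So this term survives to $E_\infty$, and is zero.

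If $i<n-k-1$, we may assume that $X$ is affine and that the support has positive dimension. Let $H$ be a general hyperplane section. By (D2), Lemma~\ref{bertini} and induction on $n$, the support meets $H$ in dimension at most $(n-1)-i-k-2$. The bound follows.
\end{proof}

\begin{corollary}\label{pair}
Let $X$ be a pre-$k$-Du Bois variety with $d\le n-k-2$. Then, for all $a$ and $i$,
$$\dim(\Sigma\cap\Supp\cH^i\uO^a_{X,\Sigma})\le n-i-k-2.$$
\end{corollary}

\begin{proof}
For $i=0$ this is the assumption on $d$. For $i\ge1$, by (D3) and Lemma~\ref{support}, it suffices to see that the cokernel of $\cH^{i-1}\uO^a_X\to\cH^{i-1}\uO^a_\Sigma$ has support of dimension at most $d-i$. If $i\ge2$, apply Lemma~\ref{support} to $\Sigma$ with $k=-1$. If $i=1$, the cokernel vanishes at the smooth points of $\Sigma$, because $\Omega^a_X\to\Omega^a_\Sigma$ is surjective.
\end{proof}

\section{Proof of Theorem~\ref{refined} and Proposition~\ref{rational}}\label{s4}

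In this section $f\colon\cY\to S$ is flat and proper, and $Y=Y_s$ is a variety of dimension $n$.

\begin{proof}[Proof of Theorem~\ref{refined} in case \rm(i)]
Put $m=p+q$, and let $a\le p$ and $i\le m$. The cone of $\Omega_Y^{\le a}\to\uO_Y^{\le a}$ is an iterated extension of the complexes $\cG^b[-b]$ with $b\le a$. By Proposition~\ref{cone}, it has no hypercohomology in degrees $<m$. Hence the second map in
$$H^i(Y;\C)\xrightarrow{\rho^i_a}\bH^i(Y;\Omega_Y^{\le a})\longrightarrow\bH^i(Y;\uO_Y^{\le a})$$
is injective. The composition is surjective by (D5). So the second map is bijective and $\rho^i_a$ is surjective.

The sheaves $\Omega^a_Y$ with $a\le p$ are torsion free by Proposition~\ref{cone}, so Lemma~\ref{flat} supplies the flatness required in Proposition~\ref{criterion}. That proposition and Lemma~\ref{artin}(i) give $B(p,q)$. Finally, the five lemma, applied to the bijections above for $a\in\{p-1,p\}$ and $i\in\{m-1,m\}$, gives $H^q(Y;\Omega^p_Y)\cong\bH^q(Y;\uO^p_Y)=\Gr^p_FH^{p+q}(Y;\C)$.
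\end{proof}

For case (ii) we pass to the smooth locus. Fix $k\ge0$ and a closed subset $Z\subseteq\Sigma$, put $e=n-\dim Z$ (so $e=\infty$ if $Z$ is empty), and assume:
\begin{equation}\label{hyp}
Y-Z\text{ is pre-$k$-Du Bois, and }\dim(\Sigma-Z)\le n-k-2.
\end{equation}

\begin{proposition}\label{degen}
Assume \eqref{hyp}.
\begin{enumerate}
\item[\rm(i)] $H^j(\hY;\Omega^a_{\hY}(\log E))\to H^j(U;\Omega^a_U)$ is bijective if $j\le k$ and $a+j\le e-2$.
\item[\rm(ii)] $\rho^i_a\colon H^i(U;\C)\to\bH^i(U;\Omega_U^{\le a})$ is surjective if $i\le a+k$ and $i\le e-2$.
\end{enumerate}
\end{proposition}

For $j=0$, part (i) is an extension theorem for logarithmic forms; compare \cite{Park,Ti}.

\begin{proof}
Put $L^\bullet=\Omega^\bullet_{\hY}(\log E)$ and $Q^\bullet=\Omega^\bullet_{\hY}(*E)/L^\bullet$. The complex $Q^\bullet$ is exact in the Zariski topology \cite[2.9--2.10]{EV}. Since $Q^b=R\underline\Gamma_E(L^b)[1]$, (D3) gives
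$$R\pi_*Q^b\cong R\underline\Gamma_\Sigma\bD(\uO^{n-b}_{Y,\Sigma})[1].$$
Let $\widehat Z=\pi^{-1}(Z)$ and $V=\hY-\widehat Z$. Corollary~\ref{pair} and Lemma~\ref{depth} on $Y-Z$, with $m=k+2$, give
\begin{equation}\label{v1}
H^j(V;Q^b)=0\qquad\text{for }j\le k\text{ and all }b.
\end{equation}
Along $Z$ we use only that $\cH^i\uO^{n-b}_{Y,\Sigma}=0$ for $i>b$. Lemma~\ref{depth} with $m=e-b$ gives
\begin{equation}\label{v2}
H^j_{\widehat Z}(\hY;Q^b)=0\qquad\text{for }b+j\le e-2.
\end{equation}
Thus $H^j(\hY;Q^a)=0$ in the range of (i), and (i) follows.

For (ii), consider the exact sequence
$$\bH^i_{\widehat Z}(\hY;Q^{\le a})\to\bH^i(\hY;Q^{\le a})\to\bH^i(V;Q^{\le a}).$$
The first term vanishes by \eqref{v2}. Because $Q^\bullet$ is exact, the last term is $\bH^{i+1}(V;\sigma^{\ge a+1}Q^\bullet)$. This vanishes by \eqref{v1}, as $i+1-b\le k$ for $b\ge a+1$. So the middle term is zero, and $\bH^i(\hY;L^{\le a})\to\bH^i(U;\Omega_U^{\le a})$ is surjective. By Deligne's degeneration theorem \cite[3.2.13]{De71}, so is $H^i(U;\C)=\bH^i(\hY;L^\bullet)\to\bH^i(\hY;L^{\le a})$.
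\end{proof}

\begin{lemma}\label{dual}
Let $A=\cO_{S,s}/\fm^N$, and let $\cU\subseteq\cY_A$ be the open subscheme with underlying space $U$. If $q\ge d+2$, there is an isomorphism, functorial in the finite $A$-module $M$,
$$H^q(\cY_A;\Omega^p_{\cY_A/A}\otimes_AM)^\vee\cong H^{n-q}(\cU;\Omega^{n-p}_{\cU/A}\otimes_AM^\vee).$$
\end{lemma}

\begin{proof}
Let $\omega^\bullet$ be the dualizing complex of the proper $\C$-scheme $\cY_A$, and put $G=R\mathcal{H}om(\Omega^p_{\cY_A/A}\otimes_AM,\omega^\bullet)$. By Grothendieck duality, the left hand side is $\bH^{-q}(\cY_A;G)$. The residual complex shows, as in Lemma~\ref{depth}, that $\bH^i_\Sigma(\cY_A;G)=0$ for $i<-d$. Since $-q+1<-d$, we get $\bH^{-q}(\cY_A;G)\cong\bH^{-q}(\cU;G)$.

As $\cU$ is smooth over $A$, we have $\omega^\bullet|_\cU=\Omega^n_{\cU/A}\otimes_AA^\vee[n]$. The $A$-module $A^\vee$ is injective, and $\operatorname{Hom}_A(M,A^\vee)=M^\vee$. Hence $G|_\cU=\Omega^{n-p}_{\cU/A}\otimes_AM^\vee[n]$.
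\end{proof}

\begin{theorem}\label{upper}
Assume \eqref{hyp}, and let $p+q>n+1+\dim Z$.
\begin{enumerate}
\item[\rm(i)] If $q\ge n-k$, then $h^q(Y;\Omega^p_Y)=\uh^{p,q}(Y)$.
\item[\rm(ii)] If $q>n-k$, then $B(p,q)$ holds at $s$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $p'=n-p$ and $q'=n-q$, so that $q'\le k$ and $p'+q'\le e-2$. We have $\dim(\Sigma-Z)\le n-k-2\le q-2$ and $\dim Z\le p+q-n-2\le q-2$. Thus $q\ge d+2$.

(i) Lemma~\ref{dual} for $A=\C$, Proposition~\ref{degen}(i) and Serre duality give
$$H^q(Y;\Omega^p_Y)\cong H^{q'}(\hY;\Omega^{p'}_{\hY}(\log E))^\vee\cong\bH^q(Y;\uO^p_{Y,\Sigma}).$$
By Lemma~\ref{support} with $k=-1$, we have $\bH^j(\Sigma;\uO^p_\Sigma)=0$ for $j>d$. So the last group is $\bH^q(Y;\uO^p_Y)$ by (D3).

(ii) Now $q'\le k-1$. If $a\ge p'-1$ and $i\le p'+q'$, then $i\le a+k$ and $i\le e-2$. By Proposition~\ref{degen}(ii), the maps $\rho^i_a$ for $U$ are surjective in this range. Proposition~\ref{criterion}, applied to the smooth $A$-scheme $\cU$, shows that $M\mapsto H^{q'}(\cU;\Omega^{p'}_{\cU/A}\otimes_AM)$ is exact. By Lemma~\ref{dual}, so is $M\mapsto H^q(\cY_A;\Omega^p_{\cY_A/A}\otimes_AM)$. Since $q\ge d$, Lemma~\ref{artin}(i) applies.
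\end{proof}

\begin{proof}[Proof of Theorem~\ref{refined} in case \rm(ii)]
Take $k=n+1-q\ge1$ and $Z=\Sigma_k$. Then $Y-Z$ is $k$-Du Bois, so \eqref{hyp} holds by Proposition~\ref{codim}. Both assertions follow from Theorem~\ref{upper}.
\end{proof}

This also completes the proof of Theorem~\ref{main}.

\begin{proof}[Proof of Proposition~\ref{rational}]
Every fiber $Y_t$ is normal, and it is $k$-Du Bois by \cite[Thm.\ 1.6]{FL}. So it satisfies \eqref{hyp} with $Z=\emptyset$, by normality if $k=0$ and by (L1) otherwise. Park and Popa \cite[Thm.\ A]{PP} prove that a normal projective variety with pre-$k$-rational singularities, such as $Y_t$, satisfies $\uh^{p,n-k}=\uh^{k,n-p}$ for all $p$. With Theorem~\ref{upper}(i), this gives
$$h^{n-k}(Y_t;\Omega^p_{Y_t})=\uh^{p,n-k}(Y_t)=\uh^{k,n-p}(Y_t)=h^{n-p}(Y_t;\Omega^k_{Y_t}).$$
The last number is locally constant by Theorem~\ref{main}(a). We conclude by Lemma~\ref{artin}(ii).
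\end{proof}

\section{Proof of Theorem~\ref{sharp}}\label{s5}

We first treat an isolated singularity, and then take a product with an abelian variety. Put
$$c=n-d,\qquad r=c-2k\ge1,\qquad N=c+r=2(k+r).$$
Let $g_1,\dots,g_r$ be general quadratic forms in $x_1,\dots,x_N$. After a change of coordinates, $g_1=\sum x_i^2$. They define a smooth complete intersection $V\subseteq\bP^{N-1}$ of dimension $c-1$. In $\bP^N$, with last coordinate $z$, consider the flat family of $c$-dimensional complete intersections
$$W_t=\{g_1=tz^2,\ g_2=\cdots=g_r=0\}.$$
For $t\ne0$, $W_t$ is the double cover of the smooth variety $\{g_2=\cdots=g_r=0\}\subseteq\bP^{N-1}$ branched along $V$. So it is smooth, and independent of $t$ up to isomorphism. The fiber $W=W_0$ is the cone over $V$. Its only singular point is the vertex $v$, and $\omega_W=\cO_W(-2k-1)$.

By \cite{CDM}, the affine cone defined by general forms of degrees $2\le d_1\le\cdots\le d_r$ in $N$ variables has minimal exponent
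$$\widetilde\alpha=\min_{1\le i\le r}\Big\{i+\frac{N-d_1-\cdots-d_i}{d_i}\Big\}.$$
In our case $\widetilde\alpha=N/2=k+r$. An lci subvariety of codimension $r$ is $k$-Du Bois if and only if $\widetilde\alpha\ge k+r$ \cite{CDMO,MP}. Hence $W$ is $k$-Du Bois.

Set $\delta^{a,b}=h^b(W;\Omega^a_W)-h^b(W_1;\Omega^a_{W_1})$.

\begin{proposition}\label{jump}
We have $\delta^{a,b}\ge0$ for all $a,b$. If $a>k$, $b\ge0$ and $a+b\in\{c,c+1\}$, then $\delta^{a,b}>0$.
\end{proposition}

\begin{proof}
For $a>c$ we have $\Omega^a_{W_1}=0$. The sheaf $\Omega^{c+1}_W$ is supported at $v$, and is nonzero because the embedding dimension there is $N\ge c+1$. This settles the case $a>c$.

For $a\le c$, Theorem~\ref{main} gives $\delta^{a,b}=0$ unless $a>k$ and $a+b\in\{c,c+1\}$. Also, \eqref{koszul} is exact on every fiber, so $\chi(\Omega^a_{W_t})$ is independent of $t$. Therefore $\delta^{a,c-a}=\delta^{a,c+1-a}$. It remains to prove that $\delta^{a,b}>0$ for $k<a\le c$ and $b=c+1-a$.

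Write $I/I^2=\bigoplus_{l=1}^r\cO_W(-2)e_l$, where $e_l$ corresponds to $g_l$, and let $\partial$ be the differential of \eqref{koszul}. Define
$$\lambda\colon\Sym^{a-1}(I/I^2)\otimes\Omega^1_{\bP^N}|_W\longrightarrow\cO_W(-2a+1)\xrightarrow{\ z^{2(a-k-1)}\ }\cO_W(-2k-1)=\omega_W.$$
Here the first arrow takes the coefficient of $e_1^{a-1}$ and contracts with $\partial/\partial z\in H^0(T_{\bP^N}(-1))$. The $g_l$ do not involve $z$, so $\lambda\circ\partial=0$. Thus $\lambda$ defines a class in $\Ext^{a-1}(\Omega^a_W,\omega_W)$.

We claim that the germ of this class at $v$ is nonzero. In the chart $z=1$ we have $\lambda(e_1^{a-1}\otimes dx_j)=-x_j$, which proves the claim for $a=1$. Let $a\ge2$, and suppose that $\lambda=\mu\circ\partial$ near $v$. Put $\mu_{ij}=\mu(e_1^{a-2}\otimes dx_i\wedge dx_j)$. Since $\partial(e_1^{a-1}\otimes dx_j)=(a-1)e_1^{a-2}\otimes dg_1\wedge dx_j$, we get
$$-x_j=2(a-1)\sum_i\mu_{ij}x_i.$$
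This is impossible, because $\mu_{jj}=0$ and the $x_i$ form a basis of $\fm_v/\fm_v^2$. The claim follows.

By local and global duality, the claim says that
$$H^b_v(W;\Omega^a_W)\longrightarrow H^b(W;\Omega^a_W)$$
is nonzero. By the Lefschetz theorem and Poincar\'e duality, $h^b(W_1;\Omega^a_{W_1})$ is $0$ if $a\ne b$ and $1$ if $a=b$. So we are done if $a\neq b$.

Suppose that $a=b$ and $c\ge3$. Then $a\le\dim V$, so the restriction $H^a(W;\Omega^a_W)\to H^a(V;\Omega^a_V)$ to the hyperplane section $z=0$ is nonzero on the $a$-th power of the hyperplane class. It kills the classes supported at $v$. Hence $h^a(W;\Omega^a_W)\ge2$. Finally, if $a=b$ and $c=1$, then $W$ is a union of two lines. The sheaf $\Omega^1_W$ surjects onto the differentials of the normalization, so $h^1(W;\Omega^1_W)\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Let $T$ be an abelian variety of dimension $d$, and put $Y_t=W_t\times T$. Then $Y_0$ is lci and $k$-Du Bois, with singular locus $\{v\}\times T$. For $t\neq0$, the K\"unneth formula gives
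$$h^q(Y_0;\Omega^p_{Y_0})-h^q(Y_t;\Omega^p_{Y_t})=\sum_{a,b}\binom{d}{p-a}\binom{d}{q-b}\delta^{a,b},$$
and all terms are nonnegative.

Let $(p,q)$ be as in the theorem, so that $c\le p+q\le c+2d+1$. Put $a_0=\max(k+1,p-d)\le p$ and $b_0=\max(0,q-d)\le q$. Each of the four numbers
$$k+1,\qquad p-d,\qquad k+1+q-d,\qquad p+q-2d$$
is at most $c+1$, so $a_0+b_0\le c+1$. As $(a,b)$ runs over $[a_0,p]\times[b_0,q]$, the sum $a+b$ takes every value from $a_0+b_0$ to $p+q\ge c$. Hence it takes the value $c$ or $c+1$. The corresponding term is positive by Proposition~\ref{jump}.
\end{proof}

We end by showing that case (d) of Theorem~\ref{main} needs the lci assumption.

\begin{example}\label{nonlci}
Let $n\ge3$, and let $Y_t=\{x_0^2+\cdots+x_n^2=tz\}\subseteq\bP(1,\dots,1,2)$. For $t\ne0$ we have $Y_t\cong\bP^n$. The fiber $Y_0$ has a single singular point, the quotient of an ordinary double point by $\pm1$, which is rational and hence Du Bois. In the chart $z\ne0$, put $u=x_0^2$, $v=x_0x_1$, $w=x_1^2$ and
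$$\theta=u\,dv\wedge dw-v\,du\wedge dw+w\,du\wedge dv.$$
This is the contraction of $du\wedge dv\wedge dw$ with the Euler vector field, so it vanishes on the smooth locus. On the other hand, $d\theta=3\,du\wedge dv\wedge dw$ is nonzero in $\bigwedge^3(\fm/\fm^2)$ at the singular point. Thus $\theta$ is a nonzero section of $\Omega^2_{Y_0}$ supported at that point, and $h^0(Y_0;\Omega^2_{Y_0})>0$. So $B(2,0)$ fails, although $2<n=n-d$.
\end{example}

\end{document}
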